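\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\crit}{\mathrm{c}}

\begin{document}
\title{Sharp phase transition for the contact process\\ with weak competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nearest-neighbour contact process in which a particle with $n$ occupied neighbours dies at rate $1+\kappa n$. This process is not attractive for any $\kappa>0$. We prove that for small $\kappa$, on every infinite transitive graph of bounded degree, the survival probability is monotone in the birth rate and there is a single critical value. Below it the process dies out exponentially fast, and above it the survival probability grows at least linearly. We also obtain a single sharp transition for the non-attractive Domany--Kinzel automaton whenever $6/7<p_2/p_1<1$. The main step is an averaged substitute for monotonicity, derived from the backward histories of the vertices in a short time window.
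\end{abstract}

\section{Introduction}
This paper concerns the phase transition of a population model whose dynamics is not monotone. Let $G=(V,E)$ be an infinite, connected, vertex-transitive graph of finite degree $\Delta$, for instance $\Z^d$, and fix $o\in V$. A configuration is a set $A\subset V$ of occupied vertices, and $n_A(v)$ denotes the number of neighbours of $v$ in $A$. Given $\lambda,\kappa>0$, the \emph{contact process with competition} evolves as follows:
\begin{equation}\label{eq:rates}
\begin{array}{ll}
\text{a vacant vertex $v$ becomes occupied} & \text{at rate }\lambda n_A(v),\\
\text{an occupied vertex $v$ becomes vacant} & \text{at rate }1+\kappa n_A(v).
\end{array}
\end{equation}
We write $\eta^A_t$ for the process started from $A$, abbreviate $\eta^v_t=\eta_t^{\{v\}}$, and identify sets with their indicator functions. The survival probability is
$$
\theta_{\lambda,\kappa}(A)=\PR\big(\eta^A_t\neq\emptyset\text{ for all }t\geq0\big).
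$$

For $\kappa=0$ this is the ordinary contact process. There, a monotone coupling shows that survival at one value of $\lambda$ implies survival at all larger values. For $\kappa>0$ an extra particle can kill its neighbours, so this coupling is lost. It is then not clear that the set of $\lambda$ for which the process survives is an interval. Our main result answers this question for weak competition, and shows that the transition is sharp.

\begin{theorem}\label{thm:main}
For every $\Delta\geq2$ there exists $\kappa_0>0$ such that, for every graph $G$ as above and every $\kappa\in(0,\kappa_0]$, there is $\lambda_\crit\in[1/\Delta,4]$ with the following properties.
\begin{enumerate}
\item[(i)] For every finite $A$, the map $\lambda\mapsto\theta_{\lambda,\kappa}(A)$ is nondecreasing on $(0,\infty)$.
\item[(ii)] If $\lambda<\lambda_\crit$, there are $c_1,c_2>0$ such that, for all $t\geq0$, $v\in V$ and $B\subset V$,
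$$
\E|\eta^o_t|\leq c_1e^{-c_2t}\qquad\text{and}\qquad\PR(v\in\eta^B_t)\leq c_1e^{-c_2t}.
$$
\item[(iii)] If $\lambda>\lambda_\crit$, then
$$
\theta_{\lambda,\kappa}(\{o\})\geq\frac{\lambda-\lambda_\crit}{200\,\lambda},
$$
and there is a stationary distribution of density $\frac{\lambda}{\lambda+\kappa}\,\theta_{\lambda,\kappa}(\{o\})$.
\end{enumerate}
\end{theorem}

It is also natural to keep the ratio $\alpha=\kappa/\lambda$ fixed. In this case a birth onto an occupied vertex empties that vertex with probability $\alpha$. The family interpolates between the contact process ($\alpha=0$) and the annihilating branching process ($\alpha=1$).

\begin{theorem}\label{thm:alpha}
Let $0<\alpha\leq\kappa_0/5$ and take $\kappa=\alpha\lambda$. There is $\lambda_\crit\in[1/\Delta,4]$ such that statements (ii) and (iii) of Theorem~\ref{thm:main} hold.
\end{theorem}

Both theorems require weak competition. They do not reach $\alpha=1$, and they make no claim about extinction at $\lambda_\crit$.

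\subsection{The Domany--Kinzel automaton}
In discrete time the argument yields explicit constants. The Domany--Kinzel automaton~\cite{DK} is the Markov chain $\xi_n\subset\Z$ defined as follows. Given $\xi_n$, each $v\in\Z$ belongs to $\xi_{n+1}$ independently, with probability $0$, $p_1$ or $p_2$ according to whether $\xi_n$ contains none, one or both of $v-1$ and $v+1$. The chain is attractive exactly when $p_2\geq p_1$.

\begin{theorem}\label{thm:dk}
Fix $\varrho\in(0,1)$, let $(p_1,p_2)=(p,\varrho p)$ and $\xi_0=\{0\}$, and put $\bar p=1/(2-\varrho)$. There is $p_\crit\in[1/2,\bar p]$ such that $\E|\xi_n|$ decays exponentially for $p<p_\crit$, and the automaton survives with positive probability for $p_\crit<p<\bar p$. If $\varrho>6/7$, then $p_\crit<\bar p$ and the automaton survives with positive probability for all $p\in(p_\crit,1]$.
\end{theorem}

Thus every ray with $6/7<p_2/p_1<1$ has exactly one transition. For smaller slopes the theorem covers only the part of the ray where $2p_1-p_2<1$.

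\subsection{Related works}
We only discuss results on the existence and sharpness of a critical value.

\emph{Attractive systems.} Exponential decay for the subcritical contact process was proved by Bezuidenhout and Grimmett~\cite{BG} on $\Z^d$, and by Aizenman and Jung~\cite{AJ} on transitive graphs. Swart~\cite{Swart18} found a short proof which turns an eigenfunction of the generator, constructed as in~\cite{Swart09}, into a bounded subharmonic function. Campailla and Swart~\cite{CS} recently extended this method to a general class of additive systems. Section~\ref{sec:growth} follows Swart's strategy. In these works the eigenfunction is increasing because the process is attractive, and this is the property we have to replace.

\emph{Systems with annihilation.} Bramson, Ding and Durrett~\cite{BDD} proved that the process with $\alpha=1$ survives for large $\lambda$. Latz and Swart~\cite[Section~1.4]{LS} describe the uniqueness of its critical value as a long-standing open problem. The self-duality that we use is due to Sudbury and Lloyd~\cite{SL95,SL97}. Their theory also shows that, if particles additionally jump along each edge at rate at least $\kappa$, then the system is dual to an additive one; see~\cite{Swart06}. Without jumps, this dual would have a negative rate.

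For~\eqref{eq:rates}, direct comparison gives extinction for $\lambda<\lambda_*$ and survival for $\lambda>(1+\kappa\Delta)\lambda_*$, where $\lambda_*$ is the critical value of the contact process on $G$. We know of no earlier result that closes this window for any $\kappa>0$.

\emph{The Domany--Kinzel automaton.} Katori, Konno and Tanemura~\cite{KKT00,KKT02} represented the non-attractive automaton through a signed percolation measure and proved limit theorems, including complete convergence for $p_1$ close to $1$. Self-duality and thinning relations were obtained by Katori, Konno, Sudbury and Tanemura~\cite{KKST}. We use a form of this self-duality. To our knowledge, a single critical point had not been established on any ray with $p_2<p_1$.

\subsection{Graphical construction and self-duality}
Assume that $\alpha=\kappa/\lambda\leq1$, and put $x=-\alpha$. Each vertex carries \emph{death marks} at rate $1$, and each oriented edge carries \emph{arrows} at rate $\lambda$. Each arrow is independently \emph{hostile} with probability $\alpha$. A death mark empties its vertex. An arrow with an occupied source fills its target if the target is vacant, and empties it if the target is occupied and the arrow is hostile. Otherwise the arrow has no effect.

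For a function $h$ on finite sets, write $\nabla_uh(A)=h(A\cup\{u\})-h(A\setminus\{u\})$. The generator is
$$
Lh(A)=\lambda\sum_{v\notin A}n_A(v)\nabla_vh(A)-\sum_{u\in A}\big(1+\kappa n_A(u)\big)\nabla_uh(A).
$$
Let $e(A,B)=\sum_{v\in B}n_A(v)$. Applying $L$ to the function $A\mapsto x^{|A\cap B|}$ gives
$$
(1+\alpha)\Big(|A\cap B|\,x^{|A\cap B|-1}-\lambda\,e(A,B)\,x^{|A\cap B|}\Big),
$$
which is symmetric in $A$ and $B$. This yields the self-duality of~\cite{SL95} (see also~\cite[Proposition~1]{Swart06}): for $A$ finite and $B$ arbitrary,
\begin{equation}\label{eq:dual}
h_{t,B}(A):=\frac{1-\E x^{|\eta^A_t\cap B|}}{1+\alpha}=\frac{1-\E x^{|A\cap\eta^B_t|}}{1+\alpha}.
\end{equation}
In particular $h_{t,\{v\}}(A)=\PR(v\in\eta_t^A)$, and
\begin{equation}\label{eq:grad}
\nabla_uh_{t,B}(A)=\E\Big[\eta^B_t(u)\,x^{|(A\setminus\{u\})\cap\eta^B_t|}\Big].
\end{equation}
Since $x<0$, this gradient can be negative. We will work with the following weakening of monotonicity, where $a_-=\max\{-a,0\}$.

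\begin{definition}\label{def:ai}
A function $h$ on finite subsets of $V$ is \emph{almost increasing} if, for all finite sets $A\subset W$,
$$
\sum_{u\in W}\big(\nabla_uh(A)\big)_-\leq\frac1{2\Delta}\sum_{u\in W}\nabla_uh(A).
$$
\end{definition}

These functions form a convex cone that is closed under pointwise limits.

\subsection{Proof overview}
Suppose that $\E|\eta_t^o|$ does not decay exponentially. Then a limit of mixtures of the functions $h_{t,B}$ gives a function $h\geq0$ with $Lh\geq0$. If $h$ were increasing, raising $\lambda$ would add a drift comparable to the quadratic variation of $h(\eta_t)$, and survival would follow as in~\cite{Swart18}. We show that it suffices for $h$ to be almost increasing. The main task is to prove that $h_{T,B}$ is almost increasing for a suitable short time $T$, uniformly in $B$.

Death marks act without looking at the configuration, so we average over them first. A vertex of $A\cap B$ that receives no arrow then contributes to~\eqref{eq:grad} the factor $1-(1+\alpha)e^{-T}$, which is positive when $\alpha$ is small compared with $T$. The arrows do depend on the configuration, but in a short window they form rare clusters. We expose these clusters backwards in time and treat them by a polymer expansion.

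The difficulty is that $B$ may be far from $A$. The whole gradient then comes from a long, fast chain of arrows. The usual error terms of the expansion, which are exponential in the size of a cluster, would exceed the main term. We therefore never estimate the probability of such a chain. Whenever several histories interact, we keep the probability of the \emph{smallest} one as it is. Minimality forces the other histories to use additional arrows, within a distance controlled by their number, and these arrows make the error small.

\subsection{Organization of the paper}
Section~\ref{sec:hist} introduces histories and compares them with the smallest one. Section~\ref{sec:almost} proves almost monotonicity, and Section~\ref{sec:growth} converts it into survival. Section~\ref{sec:complete} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:alpha}. Section~\ref{sec:dk} proves Theorem~\ref{thm:dk} and can be read independently.

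\section{Histories in a short time window}\label{sec:hist}
In Sections~\ref{sec:hist} and~\ref{sec:almost}, $K$ denotes constants that depend only on $\Delta$, and $\tau\in(0,1/\Delta]$ is small enough in terms of $\Delta$ alone. We assume that
\begin{equation}\label{eq:par}
\lambda\geq1/\Delta,\qquad\kappa\leq\tau/4,\qquad T=\tau/\lambda.
\end{equation}
Hence $T\leq\Delta\tau\leq1$ and $\alpha\leq T/4$. We only consider arrows and death marks in $[0,T]$, so each oriented edge carries a Poisson number of arrows of mean $\tau$. Fix $B\subset V$ and write $\eta=\eta_T^B$.

\subsection{Histories and linked sets}
A \emph{path} moves forwards in time and may cross arrows in their direction, regardless of death marks and hostility. The \emph{history} $\cH(v)$ is the set of arrows crossed by some path that ends at $(v,T)$. Its \emph{support} $C(v)$ consists of $v$ and the endpoints of these arrows. Both sets are almost surely finite. Backward explorations of this kind are standard, and underlie information percolation~\cite{LuS}.

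For finite $S\subset V$, let $\cH(S)$ and $C(S)$ be the unions of $\cH(v)$ and $C(v)$ over $v\in S$. Join $u,v\in S$ when $C(u)\cap C(v)\neq\emptyset$, and call $S$ \emph{linked} if the resulting graph is connected.

The \emph{data} of a vertex are its death marks and its incoming arrows, together with their hostility. Different vertices have independent data. The event that $S$ is linked and $C(S)=C$ is determined by the data in $C$. On this event, so is $\eta\cap S$.

A set of arrows is \emph{connected} if the multigraph that it forms on $V$ is connected. If $S$ is linked and $\cH(S)\neq\emptyset$, then $\cH(S)$ is connected and its set of endpoints is $C(S)$.

\begin{lemma}\label{lem:count}
For $y\in V$ and $n\geq1$, the expected number of connected sets of $n$ arrows having $y$ as an endpoint is at most $(2\Delta^2\tau)^n$.
\end{lemma}
\begin{proof}
A connected multigraph with $n$ edges that contains $y$ is determined by a closed walk from $y$ traversing each edge twice. So there are at most $\Delta^{2n}$ of them, each with at most $2^n$ orientations. The expected number of sets of arrows that realize a given oriented multigraph is at most $\tau^n$.
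\end{proof}

\subsection{Comparison with the smallest history}
Fix a finite set $W$, and write $W_1=W\cap B$ and $W_0=W\setminus B$. For nonempty $S\subset W_0$, define
$$
E_S=\{S\text{ is linked},\ S\subset\eta,\ C(S)\cap W_1=\emptyset\},
$$
and abbreviate $E_u=E_{\{u\}}$. The next bound holds however small the probabilities $\PR(E_u)$ are.

\begin{lemma}\label{lem:min}
We have
$$
\sum_{S\subset W_0,\ |S|\geq2}4^{|S|}\,\PR(E_S)\leq K\tau\sum_{u\in W_0}\PR(E_u).
$$
\end{lemma}
\begin{proof}
Suppose that $E_S$ occurs and $|S|\geq2$. Choose $u\in S$ with $|\cH(u)|$ minimal, and note that $E_u$ occurs. Put
$$
\cN_v=\cH(v)\setminus\cH(u)\quad\text{for }v\in S\setminus\{u\},\qquad\cN=\bigcup_{v\in S\setminus\{u\}}\cN_v.
$$

\emph{Step 1: each $v\in S\setminus\{u\}$ is the target of an arrow in $\cN_v$.} Every vertex of $S$ lies in $\eta\setminus B$, so it has an incoming arrow. Let $a_v$ be the last arrow into $v$, which is the latest element of $\cH(v)$. Suppose that $a_v\in\cH(u)$. Every path to $(v,T)$ is at $v$ just after $a_v$, so $\cH(v)\subset\cH(u)$. The last arrow into $u$ is then later than $a_v$, which makes the inclusion strict. This contradicts minimality.

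Moreover, $\cN_v$ is connected. Indeed, if an arrow on a path to $(v,T)$ is outside $\cH(u)$, then so are all later arrows on that path.

\emph{Step 2: if $C(u)\cap C(v)\neq\emptyset$, then $\mathrm{dist}(u,v)\leq2|\cN_v|$.} If $\cH(u)$ and $\cH(v)$ share an arrow, let $y$ be the target of the latest shared arrow. Otherwise, let $y$ be any vertex of $C(u)\cap C(v)$. In both cases $y$ is joined to $v$ by arrows of $\cH(v)\setminus\cH(u)$, and to $u$ by arrows of $\cH(u)\setminus\cH(v)$. By minimality, the second set is no larger than the first.

\emph{Step 3: each connected component $\Gamma$ of $\cN$ has an endpoint within distance $2|\Gamma|$ of $u$.} By Step~1, $\Gamma$ is the union of the sets $\cN_v$ over $v$ in a nonempty set $S_\Gamma\subset S\setminus\{u\}$. By Step~2, it suffices to find $v\in S_\Gamma$ with $C(v)\cap C(u)\neq\emptyset$.

Suppose there is none. Then $\cH(v)=\cN_v$ for $v\in S_\Gamma$, so $C(S_\Gamma)$ is the set of endpoints of $\Gamma$, and it avoids $C(u)$. On the other hand, $C(S\setminus S_\Gamma)$ consists of $C(u)$ and endpoints of the other components. This contradicts the assumption that $S$ is linked.

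\emph{Step 4: summation.} Call a finite nonempty set of arrows \emph{$u$-admissible} if all its components have the property in Step~3. Let $X_u$ be the sum of $8^{|\cN|}$ over all $u$-admissible sets $\cN$, and let $X'_u$ be the same sum restricted to sets disjoint from $\cH(u)$. By Step~1, a pair $(u,\cN)$ arises from at most $2^{|\cN|}$ sets $S$, and each of them has $|S|\leq|\cN|+1$. Hence
$$
\sum_{|S|\geq2}4^{|S|}\ind_{E_S}\leq4\sum_{u\in W_0}\ind_{E_u}X'_u.
$$
Deleting arrows outside $\cH(u)$ changes neither $\cH(u)$ nor $\eta(u)$, so it preserves $E_u$. The multivariate Mecke formula~\cite[Chapter~4]{LP} therefore gives $\E[\ind_{E_u}X'_u]\leq\PR(E_u)\,\E X_u$.

Finally, different components use different edges, and a ball of radius $2n$ has at most $\Delta^{2n+1}$ vertices. By Lemma~\ref{lem:count},
\[
\E X_u\leq\exp\Big(\sum_{n\geq1}\Delta^{2n+1}\,8^n\,(2\Delta^2\tau)^n\Big)-1\leq K\tau.\qedhere
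\]
\end{proof}

\section{Almost monotonicity}\label{sec:almost}
\begin{proposition}\label{prop:ai}
There is $\tau=\tau(\Delta)\in(0,1/\Delta]$ such that, under~\eqref{eq:par}, the function $h_{t,B}$ is almost increasing for all $t\geq T$ and all $B\subset V$.
\end{proposition}

By~\eqref{eq:dual} and the Markov property at time $t-T$, the function $h_{t,B}$ is a mixture of functions $h_{T,B'}$. So it suffices to consider $t=T$. Fix finite sets $A\subset W$, and put $\sigma_v=x^{\eta(v)}$. By~\eqref{eq:grad}, we have to study
$$
d_u=\E\Big[\eta(u)\prod_{v\in A\setminus\{u\}}\sigma_v\Big],\qquad u\in W.
$$

\subsection{The expansion}
Let $D=A\cap B$. For $v\in A$, let $\zeta_v$ be the value that $\sigma_v$ would take if all arrows were erased. That is, $\zeta_v=x$ if $v\in D$ and $v$ has no death mark, and $\zeta_v=1$ otherwise. For $v\in D$,
\begin{equation}\label{eq:z}
\E\zeta_v=z:=1-(1+\alpha)e^{-T}\in[T/4,1],
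\end{equation}
since $1-e^{-T}\geq T/2$ and $\alpha\leq T/4$. Put $f_v=\sigma_v-\zeta_v$. Then $|f_v|\leq2$, and:
\begin{enumerate}
\item[(F1)] $f_v=0$ if $v$ has no incoming arrow;
\item[(F2)] if $v\in A\setminus D$, then $f_v=-(1+\alpha)\eta(v)$;
\item[(F3)] if $v\in D$, then $f_v=0$ unless $v$ has a death mark or a hostile incoming arrow.
\end{enumerate}
For finite sets $S$ and $C$, define
$$
I(S,C)=\ind\{S\text{ is linked},\ C(S)=C\}\;z^{-|C\cap D|}\prod_{v\in(C\cap D)\setminus S}\zeta_v.
$$
The \emph{weight} of $C$, and its weight \emph{rooted at} $u\in W$, are
$$
w(C)=\sum_{\emptyset\neq S\subset A}\E\Big[I(S,C)\prod_{v\in S}f_v\Big],\qquad
w_u(C)=\sum_{S:\ u\in S\subset A\cup\{u\}}\E\Big[I(S,C)\,\eta(u)\prod_{v\in S\setminus\{u\}}f_v\Big].
$$
For $U\subset V$, let $Z(U)$ be the sum of $\prod_iw(C_i)$ over all families of pairwise disjoint finite subsets $C_i$ of $U$. The empty family contributes $1$. The sum converges absolutely, since $w(C)=0$ unless $C$ meets $A$, and since $A$ is finite and supports are almost surely finite.

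Now write $\sigma_v=\zeta_v+f_v$ in the definition of $d_u$ and expand the product. In each term, consider $u$ together with the vertices that carry a factor $f_v$, and split this set into maximal linked subsets. Their supports are disjoint. Once the supports are specified, the corresponding factors depend on disjoint sets of data, and each vertex of $D$ outside the supports contributes $z$. Therefore
\begin{equation}\label{eq:exp}
d_u=z^{|D|}\sum_{C\ni u}w_u(C)\,Z(V\setminus C).
\end{equation}

\subsection{Bounds on the weights}
Let $z_u=z$ for $u\in D$, and $z_u=1$ otherwise. A support is a singleton exactly when its history is empty. Hence $w(\{u\})=0$ by (F1), and
\begin{equation}\label{eq:single}
z_uw_u(\{u\})=e^{-\Delta\tau-T}\,\ind\{u\in B\}.
\end{equation}
Set $\bar w(C)=0$ if $|C|=1$, and $\bar w(C)=|w(C)|+\sum_{u\in W}z_u|w_u(C)|$ if $|C|\geq2$.

\begin{lemma}\label{lem:crude}
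For every $y\in V$, we have $\sum_{C\ni y}8^{|C|}\,\bar w(C)\leq K\tau$.
\end{lemma}
\begin{proof}
Condition on the positions of the arrows, but not on their hostility. Let $m_v$ be the number of arrows into $v$. For $v\in D$, bound $|f_v|$ by twice the indicator of the event in (F3), and bound $|\zeta_v|$ by $\alpha$ plus the indicator of a death mark at $v$. These bounds are conditionally independent for different $v$. By~\eqref{eq:z}, their conditional expectations divided by $z$ are at most
$$
\frac{2(T+\alpha m_v)}{z}\leq8\cdot2^{m_v}\qquad\text{and}\qquad\frac{\alpha+T}{z}\leq8,
$$
respectively. Vertices of $S\setminus D$ contribute at most $2$ each, and $\sum_{v\in S}m_v\leq|\cH(S)|$. So the term indexed by $S$ in $w(C)$ or in $z_uw_u(C)$ has absolute value at most
$$
8^{|C|}\,\E\big[2^{|\cH(S)|};\ S\text{ is linked},\ C(S)=C\big].
$$
When $|C|\geq2$, the history $\cH(S)$ is a connected set of $n\geq1$ arrows with set of endpoints $C$, so $|C|\leq2n$. Given this set of arrows, there are at most $(|C|+1)2^{|C|}\leq4^{|C|}$ choices for $S$ and for the root, if there is one. By Lemma~\ref{lem:count}, the sum in the statement is at most $\sum_{n\geq1}256^{2n}\,2^n\,(2\Delta^2\tau)^n\leq K\tau$.
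\end{proof}

Put $b(y)=\sum_{C\ni y}2^{|C|}\bar w(C)$, which is at most $1$ for small $\tau$. The first part of the next proof is the classical induction for polymer models~\cite{GK,Dob}.

\begin{lemma}\label{lem:ratio}
We have $Z(U)>0$ for all $U\subset V$. The ratios $R(C)=Z(V\setminus C)/Z(V)$ satisfy $R(\{u\})\geq2/3$, $R(C)\leq2^{|C|}$ and
\begin{equation}\label{eq:pair}
\sum_C\bar w(C)\,|R(C)-1|\leq K\tau\sum_C\bar w(C).
\end{equation}
\end{lemma}
\begin{proof}
We claim that $Z(U)>0$ and
\begin{equation}\label{eq:ind}
\Big|\frac{Z(U)}{Z(U\setminus\{y\})}-1\Big|\leq\frac{b(y)}2\qquad\text{for }y\in U.
\end{equation}
For finite $U$ we use induction on $|U|$ and the identity
$$
Z(U)=Z(U\setminus\{y\})+\sum_{C:\ y\in C\subset U}w(C)\,Z(U\setminus C).
$$
The induction hypothesis gives $0<Z(U\setminus C)\leq2^{|C|-1}Z(U\setminus\{y\})$, and the claim follows. Infinite $U$ are obtained as limits. Positivity is preserved because, for finite $U$, we have $Z(U)\geq2^{-|A|}Z(U\setminus A)=2^{-|A|}$.

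By~\eqref{eq:ind}, $R(C)$ is a product over $y\in C$ of factors that lie in $[2/3,2]$ and differ from $1$ by at most $b(y)$. This gives the first two bounds, and also $|R(C)-1|\leq2^{|C|}\sum_{y\in C}b(y)$. So the left side of~\eqref{eq:pair} is at most
$$
\sum_y\sum_{C,C'\ni y}2^{|C|+|C'|}\,\bar w(C)\,\bar w(C')
\leq2\sum_C\bar w(C)\sum_{y\in C}\ \sum_{C'\ni y,\ |C'|\geq|C|}4^{|C'|}\,\bar w(C').
$$
Here we used symmetry to put the whole exponential factor on the larger set. By Lemma~\ref{lem:crude}, the innermost sum is at most $K\tau2^{-|C|}$. Since $|C|2^{-|C|}\leq1$, we obtain~\eqref{eq:pair}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ai}}
By~\eqref{eq:exp} and Lemma~\ref{lem:ratio}, the numbers
$$
\hat d_u=\sum_{C\ni u}w_u(C)R(C)
$$
are obtained by dividing the $d_u$ by a common positive constant. We compare them with
$$
\Sigma=|W_1|+\sum_{u\in W_0}\PR(E_u).
$$

First let $u\in W_1$. By~\eqref{eq:single} and Lemmas~\ref{lem:crude} and~\ref{lem:ratio},
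\begin{equation}\label{eq:w1}
\hat d_u\geq z_u^{-1}\Big(\tfrac23e^{-2\Delta\tau}-K\tau\Big)\geq\tfrac14.
\end{equation}

Now consider $u\in W_0$, for which $z_u=1$ and $w_u(\{u\})=0$. By Lemma~\ref{lem:crude}, the sets $C$ that meet $W_1$ have total $\bar w$-weight at most $K\tau|W_1|$. If $C$ avoids $W_1$, then it avoids $D$, every $S$ that contributes is a subset of $W_0$, and (F2) applies.

Sum the weights over all $C$ that avoid $W_1$. The term $S=\{u\}$ of $w_u$ gives exactly $\PR(E_u)$. In general, the terms of $w$ and of all the $w_u$ that are indexed by a given $S$ have total absolute value at most
$$
\big(2^{|S|}+|S|2^{|S|-1}\big)\PR(E_S)\leq4^{|S|}\PR(E_S).
$$
Lemma~\ref{lem:min} now shows that
$$
\sum_C\bar w(C)\leq K\Sigma\qquad\text{and}\qquad\sum_{u\in W_0}\Big|\sum_Cw_u(C)-\PR(E_u)\Big|\leq K\tau\Sigma.
$$
Together with~\eqref{eq:pair}, this gives
\begin{equation}\label{eq:w0}
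\sum_{u\in W_0}\big|\hat d_u-\PR(E_u)\big|\leq K\tau\Sigma.
\end{equation}
From~\eqref{eq:w1} and~\eqref{eq:w0},
$$
\sum_{u\in W}(\hat d_u)_-\leq K\tau\Sigma\qquad\text{and}\qquad\sum_{u\in W}\hat d_u\geq\big(\tfrac14-K\tau\big)\Sigma.
$$
For $\tau$ small in terms of $\Delta$, this is the inequality in Definition~\ref{def:ai}.\qed

\section{From growth to survival}\label{sec:growth}
From now on $\tau$ is given by Proposition~\ref{prop:ai}, and $\kappa_0=\tau/4$. In this section we assume that $\lambda\geq1/\Delta$ and $\kappa\leq\kappa_0$, so that in particular $\kappa\Delta\leq1$. For any values of the parameters, define
$$
m(t)=\E|\eta_t^o|\qquad\text{and}\qquad\gamma=\limsup_{t\to\infty}\frac1t\log m(t).
$$

\subsection{An eigenfunction}
\begin{lemma}\label{lem:eigen}
If $\gamma\geq0$, there is an almost increasing function $h\geq0$ such that $h(\emptyset)=0$, $h(\{o\})=1$, $|\nabla_uh|\leq1$ for all $u$, and $Lh=\gamma h$.
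\end{lemma}
\begin{proof}
Let $g_t(A)=\E|\eta^A_t|=\sum_vh_{t,\{v\}}(A)$. By~\eqref{eq:grad}, self-duality and transitivity,
$$
|\nabla_ug_t(A)|\leq\sum_v\PR(u\in\eta_t^v)=\sum_v\PR(v\in\eta^u_t)=m(t).
$$
Thus $g_t(A)\leq|A|\,m(t)$, and $m(s+t)\leq m(s)m(t)$ by the Markov property. It follows that $m(t)\geq e^{\gamma t}$ for all $t$. For $\rho>\gamma$, put
$$
M_\rho=\int_T^\infty e^{-\rho t}m(t)\,dt,\qquad h^\rho=\frac1{M_\rho}\int_T^\infty e^{-\rho t}g_t\,dt.
$$
Then $M_\rho$ is finite and tends to infinity as $\rho\downarrow\gamma$. By Proposition~\ref{prop:ai}, $h^\rho$ is almost increasing. It also satisfies $0\leq h^\rho(A)\leq|A|$, $h^\rho(\{o\})=1$ and $|\nabla_uh^\rho|\leq1$. The backward equation $\partial_tg_t=Lg_t$ gives
$$
Lh^\rho=\rho h^\rho-e^{-\rho T}g_T/M_\rho.
$$
There are countably many finite sets, so $h^\rho$ has a pointwise limit $h$ along a sequence $\rho\downarrow\gamma$. Since $Lh^\rho(A)$ is a finite sum, all the stated properties pass to the limit.
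\end{proof}

\subsection{Increasing the birth rate}
Let $\lambda'>\lambda$, and let $\kappa'$ be either $\kappa$ or $\kappa\lambda'/\lambda$. Write $L'$ for the generator with parameters $(\lambda',\kappa')$.

\begin{lemma}\label{lem:drift}
Let $h$ be almost increasing with $Lh\geq0$. Then $L'h\geq0$. If in addition $\lambda\leq5$ and $|\nabla_uh|\leq1$ for all $u$, then
$$
L'\big(1-e^{-\beta h}\big)\geq0\qquad\text{for }\beta=\frac{\lambda'-\lambda}{100\,\lambda'}.
$$
\end{lemma}
\begin{proof}
Fix a finite set $A$, and let $\partial A$ be the set of vertices outside $A$ with a neighbour in $A$. Abbreviate $\nabla_v=\nabla_vh(A)$ and $n_v=n_A(v)$, and put
$$
\Psi=\sum_{u\in A}\nabla_u,\qquad\Phi=\sum_{v\in\partial A}n_v\nabla_v,\qquad N=\sum_{v\in\partial A}(\nabla_v)_-.
$$
Definition~\ref{def:ai} with $W=A$ gives $0\leq\sum_{u\in A}(\nabla_u)_-\leq\Psi/(2\Delta)\leq\Psi/4$. Since $\kappa n_u\leq1$, we get
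\begin{equation}\label{eq:death}
\frac\Psi2\leq\sum_{u\in A}(1+\kappa n_u)\nabla_u\leq\sum_{u\in A}(1+\kappa n_u)|\nabla_u|\leq3\Psi.
\end{equation}
As $Lh(A)\geq0$, it follows that
\begin{equation}\label{eq:balance}
0\leq\Psi/2\leq\lambda\Phi\leq Lh(A)+3\Psi.
\end{equation}
If $\kappa'=\kappa$, then $L'h(A)=Lh(A)+(\lambda'-\lambda)\Phi$. If $\kappa'=\kappa\lambda'/\lambda$, then $L'h(A)=\frac{\lambda'}\lambda Lh(A)+\frac{\lambda'-\lambda}\lambda\Psi$. In both cases~\eqref{eq:balance} yields
\begin{equation}\label{eq:gain}
L'h(A)\geq\tfrac13(\lambda'-\lambda)\Phi\geq0,
\end{equation}
which is the first assertion.

For the second, apply Definition~\ref{def:ai} with $W=A\cup\partial A$. Since $\sum_{v\in\partial A}\nabla_v\leq\Phi+\Delta N$, we find $2\Delta N\leq\Psi+\Phi+\Delta N$, that is, $\Delta N\leq\Psi+\Phi$. Hence
\begin{equation}\label{eq:birth}
\sum_{v\in\partial A}n_v|\nabla_v|\leq\Phi+2\Delta N\leq(3+4\lambda)\Phi.
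\end{equation}
Let $Q$ be the sum, over the transitions of $L'$ out of $A$, of the rate times the absolute change in $h$. Each rate of $L'$ is at most $\lambda'/\lambda$ times the corresponding rate of $L$. So~\eqref{eq:death}, \eqref{eq:balance} and~\eqref{eq:birth} give
$$
Q\leq\frac{\lambda'}\lambda\big(\lambda(3+4\lambda)\Phi+6\lambda\Phi\big)\leq29\lambda'\Phi.
$$
Each transition changes $h$ by at most $1$, and $1-e^{-a}\geq a-a^2$ for $|a|\leq1$. Therefore
$$
L'\big(1-e^{-\beta h}\big)(A)\geq\beta e^{-\beta h(A)}\big(L'h(A)-\beta Q\big),
$$
which is nonnegative by~\eqref{eq:gain} and the choice of $\beta$.
\end{proof}

\section{Completing the proofs of Theorems~\ref{thm:main} and~\ref{thm:alpha}}\label{sec:complete}
We use the following observation twice. Let $F$ take values in $[0,1]$, with $F(\emptyset)=0$ and $L'F\geq0$. The process on finite sets does not explode, so $F(\eta_t)$ is a submartingale under the parameters $(\lambda',\kappa')$. Consequently,
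\begin{equation}\label{eq:sub}
\theta_{\lambda',\kappa'}(A)\geq F(A)\qquad\text{for all finite }A.
\end{equation}

\begin{proof}[Proof of statements (ii) and (iii) in both theorems]
Regard $\gamma$ as a function of $\lambda$, with either $\kappa$ or $\alpha$ fixed. In both cases $\kappa\leq\kappa_0$ whenever $\lambda\leq5$. Define
$$
\lambda_\crit=\inf\{\lambda>0:\gamma(\lambda)\geq0\}.
$$
The process is dominated by the contact process with rate $\lambda$. Thus $m(t)$ and $\PR(v\in\eta_t^B)$ are at most $e^{(\lambda\Delta-1)t}$. This gives $\lambda_\crit\geq1/\Delta$, and proves (ii) for $\lambda<1/\Delta$.

For $\lambda\leq5$ all death rates are at most $2$, so the process dominates the contact process with birth rate $\lambda$ and death rate $2$. The graph $G$ contains a copy of $\Z$, on which the contact process survives when the ratio of birth rate to death rate exceeds $2$, by Holley and Liggett~\cite{HL}. Hence $\gamma(\lambda)\geq0$ for $\lambda\in(4,5]$, and $\lambda_\crit\leq4$.

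Let $1/\Delta\leq\lambda<\lambda_\crit$. Then $m(t)$ decays exponentially by the definition of $\lambda_\crit$. By~\eqref{eq:dual},
$$
\PR(v\in\eta_t^B)=\E\bigg[\frac{1-x^{|\eta_t^v\cap B|}}{1+\alpha}\bigg]\leq\PR(\eta_t^v\neq\emptyset)\leq m(t),
$$
which completes the proof of (ii).

Let $\lambda'>\lambda_\crit$, and choose $\lambda\in[\lambda_\crit,\min\{\lambda',5\})$ with $\gamma(\lambda)\geq0$. Take $h$ from Lemma~\ref{lem:eigen}. Lemma~\ref{lem:drift} and~\eqref{eq:sub} give
$$
\theta_{\lambda',\kappa'}(\{o\})\geq1-e^{-\beta}\geq\frac{\lambda'-\lambda}{200\,\lambda'}.
$$
Since $\lambda$ can be chosen arbitrarily close to $\lambda_\crit$, the lower bound in (iii) follows.

It remains to construct the stationary distribution; for this we only need $\alpha\leq1$. Let $\Xi$ contain each vertex independently with probability $1/(1+\alpha)$. Then $\E x^{\Xi(v)}=0$, so~\eqref{eq:dual} gives
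\begin{equation}\label{eq:xi}
\E x^{|A\cap\eta_t^\Xi|}=\E x^{|\eta_t^A\cap\Xi|}=\PR(\eta_t^A=\emptyset)\longrightarrow1-\theta_{\lambda,\kappa}(A)\qquad\text{as }t\to\infty.
\end{equation}
The functions $x^{|A\cap\,\cdot\,|}$ span all local functions. Hence the law of $\eta_t^\Xi$ converges, and the limit is stationary by the Feller property. Taking $A=\{v\}$ in~\eqref{eq:xi} shows that its density is $\theta_{\lambda,\kappa}(\{o\})/(1+\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $\lambda<1/\Delta$ the survival probability vanishes. For $\lambda\geq1/\Delta$, equation~\eqref{eq:xi} expresses $\theta_{\lambda,\kappa}$ as the pointwise limit of $(1+\alpha)\,\E h_{t,\Xi}$. So it is almost increasing by Proposition~\ref{prop:ai}. It also satisfies $L\theta_{\lambda,\kappa}=0$. For $\lambda'>\lambda$ and $\kappa'=\kappa$, Lemma~\ref{lem:drift} gives $L'\theta_{\lambda,\kappa}\geq0$. Then~\eqref{eq:sub} gives $\theta_{\lambda',\kappa}\geq\theta_{\lambda,\kappa}$.
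\end{proof}

\section{Proof of Theorem~\ref{thm:dk}}\label{sec:dk}
In discrete time, averaging over the last update restores monotonicity exactly, so no expansion is needed.

Let $c=2-\varrho=1/\bar p$ and $y=\varrho-1$. Put $\psi_A(v)=0$, $1$ or $\varrho$ according to whether $n_A(v)=0$, $1$ or $2$, and note that $y^{n_A(v)}=1-c\psi_A(v)$. For a finitely supported $q\colon\Z\to[0,1]$, let $\omega_q$ be the random set that contains each $v$ independently with probability $q_v$. One step of the automaton takes $A$ to $\omega_{p\psi_A}$.

For finite $A$ and $B$, define the symmetric kernel
$$
J(A,B)=y^{e(A,B)}=\prod_{v\in A}\big(1-c\psi_B(v)\big).
$$
Then
\begin{equation}\label{eq:J}
\E J(\omega_q,B)=\prod_v\big(1-c\,q_v\psi_B(v)\big).
\end{equation}
For $q=p\psi_A$ the right side is symmetric in $A$ and $B$. Iterating, we obtain the self-duality $\E J(\xi_n^A,B)=\E J(A,\xi_n^B)$; compare~\cite{KKST}.

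Let $m_n=\E|\xi_n^0|$ and $\Lambda(p)=\limsup_nm_n^{1/n}$. Fix $0<p<p'<\bar p$ and put $s=1-cp'>0$. We consider functions $H$ of finitely supported $q\colon\Z\to[0,p']$. Call $H$ \emph{regular} if it is affine in each coordinate, $H(0)=0$, and for every $w\in\Z$:
\begin{enumerate}
\item[(R1)] the derivative $\partial_wH$ is nonnegative and nonincreasing in each coordinate;
\item[(R2)] $\partial_wH(\tilde q)\leq s^{-1}\partial_wH(q)$ whenever $q$ and $\tilde q$ differ in one coordinate.
\end{enumerate}
Regular functions form a convex cone that is closed under pointwise limits.

\begin{lemma}\label{lem:dkeigen}
If $\Lambda=\Lambda(p)\geq1$, there is a regular function $H$ with $\partial_wH(0)=1$ for all $w$, such that $\E H(p\psi_{\omega_q})=\Lambda H(q)$ for all $q$.
\end{lemma}
\begin{proof}
Let $H_n(q)$ be the expected size of $\xi_{n+1}$ when $\xi_0=\omega_q$ and the parameter is $p$. We have
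$$
\E|\xi_{n+1}^A|=p\sum_v\E\psi_{\xi_n^A}(v)=\frac pc\sum_v\big(1-\E J(\xi_n^A,\{v\})\big).
$$
By self-duality and~\eqref{eq:J},
$$
H_n(q)=\frac pc\sum_v\E\Big[1-\prod_w\big(1-c\,q_w\psi_{\xi^v_n}(w)\big)\Big].
$$
Every factor in the product lies in $[s,1]$, so $H_n$ is regular. Moreover, $\partial_wH_n(0)=m_{n+1}$, and hence $H_n(q)\leq m_{n+1}\sum_wq_w$. The Markov property gives $\E H_n(p\psi_{\omega_q})=H_{n+1}(q)$, and also
$$
m_{k+n+1}=\E H_n\big(p\psi_{\xi^0_{k-1}}\big)\leq m_{n+1}m_k\qquad\text{for }k\geq1.
$$
Thus $m_n\geq\Lambda^n$. For $\rho>\Lambda$, put
$$
M_\rho=\sum_{n\geq0}\rho^{-n}m_{n+1},\qquad H^\rho=\frac1{M_\rho}\sum_{n\geq0}\rho^{-n}H_n.
$$
Then $\E H^\rho(p\psi_{\omega_q})=\rho\big(H^\rho(q)-H_0(q)/M_\rho\big)$, and $M_\rho\to\infty$ as $\rho\downarrow\Lambda$. A regular function is determined by its values at the countably many $q$ with coordinates in $\{0,p'\}$. So $H^\rho$ has a subsequential pointwise limit, which has the required properties.
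\end{proof}

\begin{lemma}\label{lem:dksurv}
If $\Lambda(p)\geq1$, the automaton with parameter $p'$ survives with positive probability.
\end{lemma}
\begin{proof}
Take $H$ from Lemma~\ref{lem:dkeigen}, and put
$$
Y(A)=H(p'\psi_A),\qquad\Phi(A)=\sum_w\psi_A(w)\,\partial_wH(p'\psi_A).
$$
Let $\xi'=\omega_{p'\psi_A}$ be one step from $A$ with parameter $p'$. By (R1), $Y(\xi')\geq H(p\psi_{\xi'})+(p'-p)\Phi(\xi')$. Hence
\begin{equation}\label{eq:dkmean}
\E Y(\xi')\geq Y(A)+(p'-p)\,\E\Phi(\xi').
\end{equation}
Removing a point $u$ from $\xi'$ changes $\psi_{\xi'}$ only at $u\pm1$, where it changes by at most $1$ and where $\psi_{\xi'}\geq\varrho$. By (R1) and (R2), the change in $Y$ is at most $2$ in absolute value, and also at most $s^{-1}\sum_{w=u\pm1}\partial_wH(p'\psi_{\xi'})$. The Efron--Stein inequality gives
$$
\Var\,Y(\xi')\leq\E\sum_{u\in\xi'}\big(Y(\xi')-Y(\xi'\setminus\{u\})\big)^2\leq\frac4{s\varrho}\,\E\Phi(\xi').
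$$
Write $\mu$ and $\sigma^2$ for the mean and variance of $Y(\xi')$, and let $\beta=(p'-p)s\varrho/4$. Then~\eqref{eq:dkmean} gives $\mu-\beta\sigma^2\geq Y(A)$. For $a\geq0$ we have
$$
\frac1{1+\beta a}=\frac1{1+\beta\mu}-\frac{\beta(a-\mu)}{(1+\beta\mu)^2}+\frac{\beta^2(a-\mu)^2}{(1+\beta\mu)^2(1+\beta a)}.
$$
Therefore
$$
\E\frac1{1+\beta Y(\xi')}\leq\frac{1+\beta\mu+\beta^2\sigma^2}{(1+\beta\mu)^2}\leq\frac1{1+\beta\mu-\beta^2\sigma^2}\leq\frac1{1+\beta Y(A)}.
$$
So $1/(1+\beta Y(\xi_n))$ is a supermartingale, and it equals $1$ after extinction. Since $Y(\{0\})\geq p'$, the extinction probability is at most $1/(1+\beta p')<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dk}]
Let $p_\crit$ be the infimum of the set $\{p<\bar p:\Lambda(p)\geq1\}\cup\{\bar p\}$. Since $m_n\leq(2p)^n$, we have $p_\crit\geq1/2$. Exponential decay for $p<p_\crit$ holds by definition, and survival on $(p_\crit,\bar p)$ follows from Lemma~\ref{lem:dksurv}.

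The automaton dominates oriented site percolation with parameter $\varrho p$, whose critical value is at most $3/4$ by Liggett~\cite{Lig95}. It therefore survives whenever $p>3/(4\varrho)$. If $\varrho>6/7$, then $3/(4\varrho)<\bar p$. In that case $p_\crit<\bar p$, and the two ranges of survival together cover $(p_\crit,1]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AJ} M.~Aizenman and P.~Jung. On the critical behavior at the lower phase transition of the contact process. \emph{ALEA} 3 (2007), 301--320.
\bibitem{BG} C.~Bezuidenhout and G.~Grimmett. Exponential decay for subcritical contact and percolation processes. \emph{Ann. Probab.} 19 (1991), 984--1009.
\bibitem{BDD} M.~Bramson, W.~Ding and R.~Durrett. Annihilating branching processes. \emph{Stochastic Process. Appl.} 37 (1991), 1--17.
\bibitem{CS} C.~Campailla and J.~M.~Swart. Equivalence of finite and infinite survival and sharpness of the phase transition for additive particle systems. arXiv:2611.11441, 2026.
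\bibitem{Dob} R.~L.~Dobrushin. Estimates of semi-invariants for the Ising model at low temperatures. \emph{Amer. Math. Soc. Transl. Ser.~2} 177 (1996), 59--81.
\bibitem{DK} E.~Domany and W.~Kinzel. Equivalence of cellular automata to Ising models and directed percolation. \emph{Phys. Rev. Lett.} 53 (1984), 311--314.
\bibitem{GK} C.~Gruber and H.~Kunz. General properties of polymer systems. \emph{Comm. Math. Phys.} 22 (1971), 133--161.
\bibitem{HL} R.~Holley and T.~M.~Liggett. The survival of contact processes. \emph{Ann. Probab.} 6 (1978), 198--206.
\bibitem{KKST} M.~Katori, N.~Konno, A.~Sudbury and H.~Tanemura. Dualities for the Domany--Kinzel model. \emph{J. Theoret. Probab.} 17 (2004), 131--144.
\bibitem{KKT00} M.~Katori, N.~Konno and H.~Tanemura. Survival probabilities for discrete time models in one dimension. \emph{J. Stat. Phys.} 99 (2000).
\bibitem{KKT02} M.~Katori, N.~Konno and H.~Tanemura. Limit theorems for the nonattractive Domany--Kinzel model. \emph{Ann. Probab.} 30 (2002), 933--947.
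\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LS} J.~N.~Latz and J.~M.~Swart. Applying monoid duality to a double contact process. arXiv:2209.06017.
\bibitem{Lig95} T.~M.~Liggett. Survival of discrete time growth models, with applications to oriented percolation. \emph{Ann. Appl. Probab.} 5 (1995), 613--636.
\bibitem{LuS} E.~Lubetzky and A.~Sly. Information percolation and cutoff for the stochastic Ising model. \emph{J. Amer. Math. Soc.} 29 (2016), 729--774.
\bibitem{SL95} A.~Sudbury and P.~Lloyd. Quantum operators in classical probability theory. II. The concept of duality in interacting particle systems. \emph{Ann. Probab.} 23 (1995), 1816--1830.
\bibitem{SL97} A.~Sudbury and P.~Lloyd. Quantum operators in classical probability theory. IV. Quasi-duality and thinnings of interacting particle systems. \emph{Ann. Probab.} 25 (1997), 96--114.
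\bibitem{Swart06} J.~M.~Swart. Duals and thinnings of some relatives of the contact process. arXiv:math/0604335.
\bibitem{Swart09} J.~M.~Swart. The contact process seen from a typical infected site. \emph{J. Theoret. Probab.} 22 (2009), 711--740.
\bibitem{Swart18} J.~M.~Swart. A simple proof of exponential decay of subcritical contact processes. \emph{Probab. Theory Related Fields} 170 (2018), 1--9.
\end{thebibliography}
\end{document}
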